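\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\covol}{\operatorname{covol}}

\begin{document}

\title[Hearing the shape of a Coxeter polytope]
{One can hear the shape of a Euclidean Coxeter polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that two Euclidean Coxeter polytopes (bounded convex polytopes
all of whose dihedral angles are submultiples of $\pi$) with the same
Dirichlet spectrum, or with the same Neumann spectrum, are congruent. This
settles Kac's question for this class of domains in every dimension, and
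extends the known theorem for rectangular boxes. The conclusion persists if
the spectra are allowed to differ in $o(\sqrt X)$ eigenvalues below $X$. The
proof recovers from the spectrum a polynomial whose coefficients are theta
series and whose roots deform the negatives of the exponents of the Weyl
group. The irreducible factors of the polytope are read off from these roots.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Kac's question \cite{Kac}, whether a Euclidean domain is determined by the
eigenvalues of its Laplace operator, has a negative answer in general.
Counterexamples were found by Urakawa \cite{Ura} in dimensions at least four,
and by Gordon, Webb and Wolpert \cite{GWW} in the plane. In dimensions at
least four the domains can even be taken to be convex \cite{GW}. One is
therefore led to ask for natural classes of domains within which the answer
is positive. In the plane, triangles \cite{Dur} and parallelograms \cite{LR}
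are such classes. Much less is known in arbitrary dimension.

A classical test case is provided by the {\it Coxeter polytopes}, the
fundamental domains of the cocompact discrete reflection groups of Euclidean
space. These are the polytopes for which the reflection principle solves the
eigenvalue problem completely. Their spectra were computed by B\'erard
\cite{Ber}. Rowlett, Blom, Nordell, Thim and Vahnberg \cite{RBNTV} showed
that they are precisely the polytopes which tessellate space strictly. The
simplest examples are the rectangular boxes, and isospectral boxes are
congruent (see \cite[Theorem~2.36]{NRR}). To the best of my knowledge, the
question for general Coxeter polytopes has remained open.

An explicit formula for the spectrum does not decide this question. Flat tori
have equally explicit spectra, and Milnor \cite{Mil} showed that they are not
determined by them. Coxeter polytopes themselves fail to be determined if
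mixed boundary conditions are admitted: Levitin, Parnovski and Polterovich
\cite{LPP} found such conditions for which a square and a triangle are
isospectral. The difficulty in our problem comes from products. A Coxeter
polytope is a product of simplices, each of which may have any affine type and
any size. Its heat trace is the product of their heat traces, and one has to
exclude all multiplicative relations between these infinitely many functions.

In this paper we prove that {\it two Coxeter polytopes with the same Dirichlet
spectrum, or with the same Neumann spectrum, are congruent}. In fact, it is
enough that the spectra agree apart from $o(\sqrt X)$ eigenvalues below $X$;
see Theorem~\ref{thm:main}. It should be stressed that this is a statement
about pairs of Coxeter polytopes. We do not decide whether a Coxeter polytope
can be isospectral to a domain outside this class.

The proof has two parts. First we attach to a Coxeter polytope a polynomial
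$F(u)$, with formal series as coefficients, which gives the Neumann spectrum
at $u=1$ and, up to sign, the Dirichlet spectrum at $u=-1$. We show that
either of these two values determines the whole polynomial. This step uses
Poisson summation, with group elements sorted by the dimension of their fixed
space, a device familiar from the spectral theory of flat manifolds (see
e.g.\ \cite{MR}). The gain is that a polynomial, unlike a heat trace, can be
taken apart by means of its roots. In the second part we show that each
irreducible factor of the polytope contributes a distinguished root, and that
this single root determines both the type and the size of the factor.

Section~\ref{sec:2} contains the definitions and the classical results that
we use. The polynomial is introduced in Section~\ref{sec:3}, the distinguished
roots are examined in Section~\ref{sec:4}, and the main theorem is proved in
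Section~\ref{sec:5}. Two auxiliary lemmas are deferred to the appendices.

We end the introduction by comparing with the case of {\it finite} Weyl
groups, where the answer is the opposite one. B\'erard and Besson \cite{BB}
showed that the spectrum of the intersection of a Weyl chamber with the unit
sphere depends only on the exponents of the group. The groups of types
$A_3\times A_1$ and $A_2\times C_2$ both have exponents $1,1,2,3$, so that
their spherical chambers are isospectral. Coincidences of this kind underlie
the examples in \cite{Ura} and \cite{GW}. In the affine case, the exponents
account only for the constant terms of the roots of $F(u)$, and the higher
terms remove the ambiguity.

\section{A summary of known results on alcoves and their spectra}\label{sec:2}

A {\it Coxeter polytope} is a bounded convex polytope with non-empty interior
in $\R^n$, $n\ge1$, all of whose dihedral angles are of the form $\pi/m$ with
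an integer $m\ge2$. For $n=1$ this is an interval. We do not distinguish
between a polytope and its interior.

Let $R$ be a reduced crystallographic root system which spans $\R^n$, and let
$R^+$ be a set of positive roots. We do not normalize the lengths of the
roots, so each irreducible component of $R$ carries its own scale. We write
$W$ for the Weyl group, and
\begin{equation*}
P=\Big\{\mu\in\R^n:\ \frac{2(\mu,\alpha)}{(\alpha,\alpha)}\in\Z
\text{ for all }\alpha\in R\Big\}
\end{equation*}
for the weight lattice. The set $P^+$ of {\it dominant} weights consists of
those $\mu\in P$ with $(\mu,\alpha)\ge0$ for all $\alpha\in R^+$. It meets
every $W$-orbit in $P$ exactly once. The stabilizer $W_\mu$ of $\mu\in P^+$ is
generated by the simple reflections which fix $\mu$. The {\it alcove} of $R$ is
\begin{equation*}
\mathcal A(R)=\{x\in\R^n:\ 0<(\alpha,x)<1\text{ for all }\alpha\in R^+\}.
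\end{equation*}
It is the orthogonal product of the alcoves of the irreducible components
of~$R$. We refer to \cite{Bou,Hum} for these notions, and for the numerical
data on root systems that are used below.

\begin{Theorem}[\cite{Cox}; see also {\cite[Ch.~V, VI]{Bou}}]\label{thm:cox}
Every Coxeter polytope is congruent to $\mathcal A(R)$ for some root system
$R$. Up to an isometry and a change of scale, an irreducible root system is
determined by its type, which is one of $A_n$ $(n\ge1)$, $B_n$ $(n\ge3)$,
$C_n$ $(n\ge2)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$.
\end{Theorem}

The eigenfunctions of an alcove are obtained by antisymmetrizing, respectively
symmetrizing, the exponentials $e^{2\pi i(\mu,x)}$, $\mu\in P$, over $W$. This
leads to the following result.

\begin{Theorem}[\cite{Ber}]\label{thm:ber}
The Neumann eigenvalues of $\mathcal A(R)$, with multiplicities, are the
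numbers $4\pi^2|\mu|^2$ with $\mu\in P^+$. The Dirichlet eigenvalues are
obtained by restricting to those $\mu\in P^+$ for which $W_\mu$ is trivial.
\end{Theorem}

For $w\in W$, let $d(w)$ be the dimension of the subspace of $\R^n$ fixed by
$w$. The generating function of this statistic is given by a formula of
Shephard and Todd.

\begin{Theorem}[\cite{ST,Sol}]\label{thm:st}
Let $G$ be a finite reflection group of rank $r$ acting on $\R^n$, with
exponents $e_1,\dots,e_r$. Then
\begin{equation*}
\sum_{w\in G}u^{d(w)}=u^{n-r}\prod_{i=1}^r(u+e_i).
\end{equation*}
\end{Theorem}

The exponents of the irreducible Weyl groups are
\begin{equation}\label{eq:exp}
\begin{array}{ll@{\qquad}ll}
A_n:&1,2,\dots,n; & E_6:&1,4,5,7,8,11;\\
B_n,C_n:&1,3,\dots,2n-1; & E_7:&1,5,7,9,11,13,17;\\
D_n:&1,3,\dots,2n-3,\ n-1; & E_8:&1,7,11,13,17,19,23,29;\\
G_2:&1,5; & F_4:&1,5,7,11.
\end{array}
\end{equation}
In each case $1$ is an exponent, and the largest exponent occurs only once.
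The latter is equal to $h-1$, where $h$ is the Coxeter number.

\section{A polynomial which is determined by the spectrum}\label{sec:3}

Since the factors of a Coxeter polytope may have incommensurable sizes, we
need series with real exponents. Let $\cS$ be the ring of formal series
$\sum_{a\ge0}c_aq^a$ with real coefficients, in which every bounded interval
contains only finitely many $a$ with $c_a\ne0$. The order $\ord f$ of a
non-zero series $f$ is the least such $a$, and $\ord0=\infty$. We write
$O(q^a)$ for a series of order at least $a$. Orders add under multiplication,
so $\cS$ is an integral domain. A series with non-zero constant term is
invertible, as one sees from the geometric series. The {\it theta series} of a
Euclidean lattice $L$ is
\begin{equation*}
\theta_L=\sum_{\mu\in L}q^{|\mu|^2}\in\cS.
\end{equation*}
The lattice of rank $0$ has theta series $1$.

For $w\in W$, let $P^w=\{\mu\in P:w\mu=\mu\}$. As $w$ acts on $P$ by an integer
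matrix, $P^w$ is a lattice of rank $d(w)$. We define
\begin{equation}\label{eq:F}
F_R(u)=\frac1{|W|}\sum_{w\in W}u^{d(w)}\,\theta_{P^w}\ \in\ \cS[u].
\end{equation}
This is a polynomial of degree $n$. Its coefficient of $u^k$ is a linear
combination of theta series of lattices {\it of rank $k$}.

\begin{Lemma}\label{lem:F}
The polynomial $F_R(u)$ has the following properties.
\begin{enumerate}
\item If $R_1,\dots,R_m$ are the irreducible components of $R$, then
$F_R=F_{R_1}\cdots F_{R_m}$.
\item If $e_1,\dots,e_n$ are the exponents of $W$, then
$F_R(u)\big|_{q=0}=|W|^{-1}\prod_{i=1}^n(u+e_i)$.
\item The series $\sum_\lambda q^{\lambda/(4\pi^2)}$, taken over the eigenvalues
of $\mathcal A(R)$ with multiplicities, equals $F_R(1)$ for the Neumann
condition and $(-1)^nF_R(-1)$ for the Dirichlet condition.
\end{enumerate}
\end{Lemma}

\begin{proof}
The group $W$ is the product of the Weyl groups of the components, and $P$ is
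the orthogonal sum of their weight lattices. This gives (1).

Next we interchange the summation over $w$ in \eqref{eq:F} with the summation
over $\mu$ in the theta series. Since the orbit of $\mu$ has $|W|/|W_\mu|$
elements, we obtain
\begin{equation}\label{eq:F2}
F_R(u)=\sum_{\mu\in P^+}p_\mu(u)\,q^{|\mu|^2},
\qquad\text{where}\quad
p_\mu(u)=\frac1{|W_\mu|}\sum_{w\in W_\mu}u^{d(w)}.
\end{equation}
Theorem~\ref{thm:st}, applied to $W_0=W$, now yields (2). Clearly
$p_\mu(1)=1$. Moreover, $\det w=(-1)^{n-d(w)}$ for any orthogonal map $w$.
Hence $(-1)^np_\mu(-1)$ is the average of the determinant over $W_\mu$. This
average is $1$ if $W_\mu$ is trivial. Otherwise $W_\mu$ contains a reflection,
and the average is $0$. Thus (3) follows from Theorem~\ref{thm:ber}.
\end{proof}

Let $\Omega$ and $\Omega'$ be Coxeter polytopes, and impose either the
Dirichlet condition on both or the Neumann condition on both. Let $m(\lambda)$
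and $m'(\lambda)$ be the multiplicities of $\lambda$ in the two spectra. We
call $\Omega$ and $\Omega'$ {\it almost isospectral\/} if, for at least one of
the two boundary conditions,
\begin{equation}\label{eq:almost}
\sum_{\lambda\le X}|m(\lambda)-m'(\lambda)|=o\big(\sqrt X\big)
\qquad\text{as }X\to\infty.
\end{equation}

\begin{Theorem}\label{thm:audible}
If $\mathcal A(R)$ and $\mathcal A(R')$ are almost isospectral, then
$F_R(u)=F_{R'}(u)$.
\end{Theorem}

\begin{proof}
Let $n$ and $n'$ be the ranks of $R$ and $R'$, and write
$F_R=\sum_k\Phi_ku^k$ and $F_{R'}=\sum_k\Phi'_ku^k$. Put $\sigma=1$ in the
Neumann case and $\sigma=-1$ in the Dirichlet case. By
Lemma~\ref{lem:F}(3),
\begin{equation*}
\sum_\lambda\big(m(\lambda)-m'(\lambda)\big)\,q^{\lambda/(4\pi^2)}
=\sum_{k\ge0}\big(\sigma^{n-k}\Phi_k-\sigma^{n'-k}\Phi'_k\big).
\end{equation*}
The $k$-th summand on the right is a linear combination of theta series of
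lattices of rank $k$. Because of \eqref{eq:almost}, Lemma~\ref{lem:sep} in
Appendix~\ref{app:A} shows that this summand vanishes for every $k\ge1$.
Since $\Phi_n\ne0$ and $\Phi'_{n'}\ne0$, it follows first that $n=n'$, and
then that $\Phi_k=\Phi'_k$ for $k\ge1$.

Hence $F_R-F_{R'}=\Phi_0-\Phi'_0$, which is a real number. To find it, we put
$q=0$ and $u=-1$. Both Weyl groups have $1$ as an exponent, so both
polynomials vanish there by Lemma~\ref{lem:F}(2).
\end{proof}

\section{The principal root of an irreducible root system}\label{sec:4}

Throughout this section $R$ is irreducible. We denote its exponents by
$e_1,\dots,e_{n-1}$ and $e$, where $e=h-1$ is the largest one. Thus $e_i<e$
for $i=1,\dots,n-1$.

If $\mu\in P^+$ is non-zero, then $W_\mu$ has rank at most $n-1$. Let
$f_1(\mu),\dots,f_{n-1}(\mu)$ be its exponents, filled up with zeros if
necessary. With $|W\mu|$ denoting the size of the orbit of $\mu$, we set
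\begin{equation}\label{eq:s}
s_\mu(z)=|W\mu|\prod_{i=1}^{n-1}\frac{e-f_i(\mu)\,z}{e-e_i\,z}.
\end{equation}
This rational function has no pole at $z=1$.

\begin{Lemma}\label{lem:root}
The polynomial $F_R(u)$ has exactly one root $\rho_R\in\cS$ with constant term
$-e$. It is given by $\rho_R=-e/\psi_R$, where $\psi=\psi_R$ is the unique
series with constant term $1$ which satisfies
\begin{equation}\label{eq:psi}
\psi=1+\sum_{\mu\in P^+\setminus\{0\}}s_\mu(\psi)\,q^{|\mu|^2}.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:F2} and Theorem~\ref{thm:st}, we have
\begin{equation*}
|W|\,F_R(u)=(u+e)\prod_{i=1}^{n-1}(u+e_i)
+u\sum_{\mu\in P^+\setminus\{0\}}|W\mu|\,q^{|\mu|^2}
\prod_{i=1}^{n-1}\big(u+f_i(\mu)\big).
\end{equation*}
The series with constant term $-e$ are exactly those of the form
$\rho=-e/\psi$, where $\psi$ has constant term $1$. For such a series, $\rho$
and all the $\rho+e_i$ are invertible, and $\rho+e=\rho(1-\psi)$. Consequently,
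\begin{equation*}
\frac{|W|\,F_R(\rho)}{\rho\prod_{i=1}^{n-1}(\rho+e_i)}
=1-\psi+\sum_{\mu\in P^+\setminus\{0\}}s_\mu(\psi)\,q^{|\mu|^2}.
\end{equation*}
So $F_R(\rho)=0$ is equivalent to \eqref{eq:psi}. The latter equation has a
unique solution with constant term $1$ by Lemma~\ref{lem:fix} in
Appendix~\ref{app:B}.
\end{proof}

We call $\rho_R$ the {\it principal root\/} of $F_R$. For example, in type
$A_1$ we have $F_R(u)=(u\,\theta_P+1)/2$, so that $\psi_R=\theta_P$ and
$\rho_R=-1/\theta_P$.

\begin{Theorem}\label{thm:root}
Let $R$ and $R'$ be irreducible root systems with $\rho_R=\rho_{R'}$. Then $R$
and $R'$ are isometric.
\end{Theorem}

\begin{proof}
The constant term of $\rho_R$ gives $e$, and hence $h$ and $\psi_R$. Let $a$ be
the least value of $|\mu|^2$ over the non-zero weights. Equation
\eqref{eq:psi} shows that
\begin{equation*}
\psi_R=1+\kappa q^a+(\text{terms of higher order}),
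\qquad\text{where}\quad
\kappa=\sum_{\mu\in P^+,\ |\mu|^2=a}s_\mu(1).
\end{equation*}

We compute $\kappa$ for each type. In the usual coordinates, $P=\Z^n$ in type
$C_n$, and $P=\Z^n\cup(\Z+\frac12)^n$ in types $B_n$ and $D_n$. In the latter
two types, the shortest half-integral vectors have squared length $n/4$, which
is why $B_3$, $B_4$ and $D_4$ are special. In type $A_n$, the shortest weights
form the orbits of the first and of the last fundamental weight. In types
$E_6$ and $E_7$ they form the orbits of the minuscule weights, and in types
$E_8$, $F_4$ and $G_2$ they are the shortest roots. The following table lists
the number $N$ of shortest weights, the type of their stabilizers, and the
value $\Pi$ at $z=1$ of the product in \eqref{eq:s}, as obtained from
\eqref{eq:exp}. We have $\kappa=N\Pi$, except in type $B_4$, where two such
terms have to be added.
\begin{equation*}
\renewcommand{\arraystretch}{1.15}
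\begin{array}{l|c|c|c|c|c}
\text{type}&h&N&W_\mu&\Pi&\kappa/h\\ \hline
A_1&2&2&\text{trivial}&1&1\\
A_n\ (n\ge2)&n+1&2n+2&A_{n-1}&1&2\\
B_3&6&8&A_2&3/2&2\\
B_4&8&8,\ 16&B_3,\ A_3&1,\ 5/2&6\\
B_n\ (n\ge5)&2n&2n&B_{n-1}&1&1\\
C_n\ (n\ge2)&2n&2n&C_{n-1}&1&1\\
D_4&6&24&A_3&3/2&6\\
D_n\ (n\ge5)&2n-2&2n&D_{n-1}&(n-1)/(n-2)&n/(n-2)\\
E_6&12&54&D_5&8/3&12\\
E_7&18&56&E_6&117/32&91/8\\
E_8&30&240&E_7&8&64\\
F_4&12&24&B_3&2&4\\
G_2&6&6&A_1&1&1
\end{array}
\end{equation*}
Here $C_1$ means $A_1$.

In all cases $\kappa\ne0$. Therefore $\psi_R$ determines both $a$ and $\kappa$.
Once the type is known, $a$ fixes the scale. It thus suffices to show that $R$
and $R'$ have the same type. Since $1<n/(n-2)<2$ for $n\ge5$, the table shows
that the only pairs of distinct types with the same $h$ and the same $\kappa$
are
\begin{equation*}
\{A_5,B_3\},\qquad\{C_3,G_2\},\qquad\{B_n,C_n\}\quad(n\ge5).
\end{equation*}
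We exclude these in turn. After rescaling $R$ and $R'$ by a common factor, we
may assume that $a=1$ for both.

\smallskip
{\it Case 1: $A_5$ and $B_3$.} In type $A_5$, with roots of squared length $2$,
the two smallest non-zero values of $|\mu|^2$ are $5/6$ and $4/3$. After
rescaling they become $1$ and $8/5$. Thus
\begin{equation*}
\psi_{A_5}=1+12q+O(q^{8/5}).
\end{equation*}
In type $B_3$, the dominant weights $(\frac12,\frac12,\frac12)$ and $(1,0,0)$
have squared lengths $1$ and $4/3$ after rescaling. All other non-zero
dominant weights then have squared length at least $8/3$. Since
$s_{(1,0,0)}(1)=6$, we find
\begin{equation*}
\psi_{B_3}=1+12q+6q^{4/3}+O(q^2).
\end{equation*}
The coefficients of $q^{4/3}$ in the two series differ.

\smallskip
{\it Case 2: $C_3$ and $G_2$.} In both types, the function $s_\mu(z)$ of the
shortest non-zero dominant weight is the constant $6$, because all factors in
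\eqref{eq:s} cancel. In type $G_2$ the weight lattice is hexagonal, and the
next value of $|\mu|^2$ is $3$. Hence
\begin{equation*}
\psi_{G_2}=1+6q+O(q^3).
\end{equation*}
In type $C_3$ there is in addition the weight $(1,1,0)$. Its orbit has $12$
elements and its stabilizer has type $A_1\times A_1$, so that
$s_{(1,1,0)}(1)=12\cdot\frac{4\cdot4}{4\cdot2}=24$. This gives
\begin{equation*}
\psi_{C_3}=1+6q+24q^2+O(q^3),
\end{equation*}
and again the series differ.

\smallskip
{\it Case 3: $B_n$ and $C_n$, $n\ge5$.} Here the usual coordinates satisfy
$a=1$. The two root systems have the same Weyl group, the same dominant
weights with integer coordinates, and the same functions $s_\mu$ for these
weights. Suppose that one series $\psi$ solves \eqref{eq:psi} for both.
Subtracting the two equations, we get
\begin{equation*}
\sum_\mu s_\mu(\psi)\,q^{|\mu|^2}=0,
\end{equation*}
where $\mu$ ranges over the dominant weights in $(\Z+\frac12)^n$. The unique
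shortest one is $(\frac12,\dots,\frac12)$, whose stabilizer has type $A_{n-1}$.
Therefore the coefficient of $q^{n/4}$ on the left-hand side is
\begin{equation*}
2^n\prod_{i=1}^{n-1}\frac{2n-1-i}{2n-2i}.
\end{equation*}
This number is positive, a contradiction.
\end{proof}

\section{Spectral determination of Coxeter polytopes}\label{sec:5}

We now combine the results of the two preceding sections.

\begin{Theorem}\label{thm:main}
Two Euclidean Coxeter polytopes with the same Dirichlet spectrum, or with the
same Neumann spectrum, are congruent. More generally, two Euclidean Coxeter
polytopes which are almost isospectral in the sense of \eqref{eq:almost} are
congruent.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:cox} we may assume that the polytopes are $\mathcal A(R)$
and $\mathcal A(R')$. Let $R_1,\dots,R_m$ and $R'_1,\dots,R'_{m'}$ be the
irreducible components of $R$ and $R'$. Theorem~\ref{thm:audible} and
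Lemma~\ref{lem:F}(1) yield
\begin{equation}\label{eq:prod}
F_{R_1}(u)\cdots F_{R_m}(u)=F_{R'_1}(u)\cdots F_{R'_{m'}}(u).
\end{equation}
We show by induction on $m+m'$ that any identity of the form \eqref{eq:prod}
forces the two lists of irreducible root systems to agree up to order and
isometry. If one list is empty, then so is the other, since every factor has
positive degree in $u$.

Otherwise, let $h$ be the largest Coxeter number which occurs in either list.
By symmetry we may assume that it is the Coxeter number of $R_1$. We substitute
$u=\rho_{R_1}$ in \eqref{eq:prod}. The left-hand side vanishes. As $\cS$ is an
integral domain, there is an index $j$ with
\begin{equation*}
F_{R'_j}(\rho_{R_1})=0.
\end{equation*}
The constant term of $\rho_{R_1}$ is $1-h$. Putting $q=0$ and using
Lemma~\ref{lem:F}(2), we see that $h-1$ is an exponent of $R'_j$. By the choice
of $h$, it is the largest exponent of $R'_j$. The uniqueness statement in
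Lemma~\ref{lem:root} then gives $\rho_{R_1}=\rho_{R'_j}$, and
Theorem~\ref{thm:root} shows that $R_1$ and $R'_j$ are isometric. In particular
$F_{R_1}=F_{R'_j}$. We cancel this factor in the integral domain $\cS[u]$ and
apply the induction hypothesis.

Thus $R$ and $R'$ are isometric, and their alcoves are congruent.
\end{proof}

\begin{Remark}
(1) In Theorem~\ref{thm:main}, the bound $o(\sqrt X)$ cannot be replaced by
$O(\sqrt X)$, as two intervals of different lengths show. I do not know the
best bound in a fixed dimension $n\ge2$.

(2) The same proof applies to products $\mathcal A(R)\times T$, where
$T=\R^k/\Lambda$ is a flat torus and $R$ is non-empty. One replaces $F_R(u)$
by $u^k\theta_{\Lambda^*}F_R(u)$. The proof of Theorem~\ref{thm:audible} is
unchanged, and the new factor does not vanish at any principal root. Hence two
such products are isospectral if and only if the alcoves are congruent and the
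tori are isospectral. In this larger class, therefore, isospectral tori are the
only source of non-isometric isospectral pairs.
\end{Remark}

\appendix

\section{Theta series of lattices of different ranks}\label{app:A}

The following lemma is used in the proof of Theorem~\ref{thm:audible}. The
lattices in it need not be integral.

\begin{Lemma}\label{lem:sep}
Let $L_1,\dots,L_m$ be Euclidean lattices, let $c_1,\dots,c_m$ be real numbers,
and write $\sum_jc_j\theta_{L_j}=\sum_a\gamma(a)q^a$. If
$\sum_{a\le X}|\gamma(a)|=o(\sqrt X)$ as $X\to\infty$, then
\begin{equation*}
\sum_{j:\ \rk L_j=k}c_j\,\theta_{L_j}=0\qquad\text{for every }k\ge1.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $L$ be a lattice of rank $k\ge1$, with dual lattice $L^*$. For $s>0$, the
Fourier transform of $e^{-2\pi s|x|}$ on $\R^k$ is the Poisson kernel, and the
Poisson summation formula gives
\begin{equation}\label{eq:poisson}
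\sum_{\mu\in L}e^{-2\pi s|\mu|}
=\frac{\beta_k}{\covol L}\sum_{\nu\in L^*}\frac{s}{(s^2+|\nu|^2)^{(k+1)/2}},
\qquad
\beta_k=\frac{\Gamma\big(\frac{k+1}2\big)}{\pi^{(k+1)/2}}
\end{equation}
(see \cite[Ch.~I, VII]{SW}). With the principal branch of the power, both sides
are holomorphic for $\operatorname{Re}s>0$, so the identity holds in this
half-plane. For $k\ge1$ and $\ell\ge0$, put
\begin{equation*}
b_k(\ell)=\beta_k\sum_{j:\ \rk L_j=k}
\frac{c_j}{\covol L_j}\,\#\{\nu\in L_j^*:|\nu|=\ell\}.
\end{equation*}
We claim that all these numbers vanish.

Consider $G(s)=\sum_a\gamma(a)e^{-2\pi s\sqrt a}$. Fix $\ell\ge0$, put
$s=\varepsilon+i\ell$, and let $\varepsilon\to0^+$. By hypothesis,
$M(r)=\sum_{a\le r^2}|\gamma(a)|$ is $o(r)$. Hence
\begin{equation}\label{eq:small}
|G(s)|\le\sum_a|\gamma(a)|e^{-2\pi\varepsilon\sqrt a}
=2\pi\varepsilon\int_0^\infty M(r)e^{-2\pi\varepsilon r}\,dr
=o(\varepsilon^{-1}).
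\end{equation}

On the other hand, we may evaluate $G(s)$ by means of \eqref{eq:poisson}. The
lattices of rank $0$ contribute a constant. The lengths of the vectors in the
lattices $L_j^*$ have no finite accumulation point. Therefore there is a
$\delta>0$ such that
\begin{equation*}
\big|s^2+|\nu|^2\big|\ge\delta\,(1+|\nu|^2)
\end{equation*}
for all these vectors with $|\nu|\ne\ell$ and all sufficiently small
$\varepsilon$. The sum of $(1+|\nu|^2)^{-(k+1)/2}$ over a lattice of rank $k$
converges, so these vectors make a bounded contribution. We are left with
\begin{equation*}
G(s)=\sum_{k\ge1}b_k(\ell)\,\frac{s}{(s^2+\ell^2)^{(k+1)/2}}+O(1).
\end{equation*}
The modulus of the fraction equals $\varepsilon^{-k}$ if $\ell=0$, and it is
asymptotic to $\ell\,(2\ell\varepsilon)^{-(k+1)/2}$ if $\ell>0$. In both cases
the order of growth increases strictly with $k$, and for $k=1$ it is
$\varepsilon^{-1}$. If some $b_k(\ell)$ were non-zero, the term with the
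largest such $k$ would contradict \eqref{eq:small}. This proves the claim.

Applying \eqref{eq:poisson} once more, now only to the lattices of a fixed rank
$k\ge1$, we obtain
\begin{equation*}
\sum_{j:\ \rk L_j=k}c_j\sum_{\mu\in L_j}e^{-2\pi s|\mu|}=0
\qquad\text{for all }s>0.
\end{equation*}
An absolutely convergent Dirichlet series which vanishes identically has only
zero coefficients. Here these are the coefficients of the series in the
assertion.
\end{proof}

\section{A fixed point equation for formal series}\label{app:B}

The next lemma, a form of Hensel's lemma for the ring $\cS$, is used in the
proof of Lemma~\ref{lem:root}.

\begin{Lemma}\label{lem:fix}
Let $a_1,a_2,\dots$ be positive real numbers tending to infinity, and let
$s_1,s_2,\dots$ be real rational functions which have no pole at $1$. Then
there is exactly one $\psi\in\cS$ with constant term $1$ such that
$\psi=1+\sum_{j\ge1}s_j(\psi)q^{a_j}$.
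\end{Lemma}

\begin{proof}
Let $U$ be the set of series with constant term $1$, and let $a=\min_ja_j>0$.
For $\psi\in U$, the denominator of $s_j$ takes an invertible value at $\psi$.
Hence $T(\psi)=1+\sum_js_j(\psi)q^{a_j}$ is a well-defined element of $U$. For
$\psi,\varphi\in U$, each difference $s_j(\psi)-s_j(\varphi)$ is a multiple of
$\psi-\varphi$ in $\cS$. It follows that
\begin{equation*}
\ord\big(T(\psi)-T(\varphi)\big)\ge\ord(\psi-\varphi)+a.
\end{equation*}
This excludes two distinct fixed points. It also shows that
$\ord\big(T^{k+1}(1)-T^k(1)\big)\ge(k+1)a$ for all $k\ge0$. Thus, on every
bounded range of exponents, the series $T^k(1)$ are eventually constant. Their
limit belongs to $U$, and by the same inequality it is a fixed point of $T$.
\end{proof}

\end{document}
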